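\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Har}{\mathcal{H}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\col}{col}
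\DeclareMathOperator{\re}{Re}

\title{(Pseudo) Random Quantum States Beyond the Birthday Bound\\ with Two Phase Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brakerski and Shmueli (TCC 2019) proved that $t$ copies of a random binary phase state in dimension $N=2^n$ are within trace distance $4t^2/N$ of $t$ copies of a Haar random state. This birthday bound is tight. We show that one more Hadamard transform and one more layer of phases raise the number of copies from $\sqrt N$ to $\Omega(N)$.

More precisely, for every fixed number $L\ge2$ of layers and all $2\le t\le cN$, where $c>0$ is an absolute constant, the trace distance is
\[
\Theta\big(\min\{t^2,\,t\sqrt N\}/N^{L}\big).
\]
This holds for phases in $\{\pm1,\pm i\}$ with respect to the Haar measure, and for phases in $\{\pm1\}$ with respect to the real Haar measure. In particular, the two-layer state has error $O(2^{-n/2})$ even when $cN$ copies are given out. A linear number of copies is the most that any constant number of random Boolean functions on $n$ bits can support. As a consequence, two calls to $2t$-wise independent functions with two-bit outputs give a $t$-design on $\log_2t+O(1)$ qubits, and pseudorandom functions give pseudorandom states with the same statistical loss.
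\end{abstract}

\section{Introduction}

Haar random states serve as an ideal resource throughout quantum cryptography, tomography and many-body physics. They are too complex to prepare, so one works with ensembles that imitate them when only $t$ copies are available. Such an ensemble is called an approximate $t$-design if the imitation is statistical, and a pseudorandom state (PRS) if it is computational \cite{JLS18}. This work asks how many copies the simplest of these ensembles can withstand. Throughout, $n$ is the number of qubits and $N=2^n$.

\paragraph{Phase States and the Birthday Bound.}
Ji, Liu and Song \cite{JLS18} conjectured, and Brakerski and Shmueli \cite{BS19} proved, that the state $N^{-1/2}\sum_x(-1)^{f(x)}\ket x$ with a random Boolean $f$ imitates a Haar random state. The error bound in \cite{BS19} is $4t^2/N$, and a shorter proof appears in \cite{AGQY22}. Nemoz, All\'eaume and Brown \cite{NAB26} computed the error exactly. It tends to $1$ when $t/\sqrt N\to\infty$, so the analysis of this ensemble cannot be improved. Subset states and blocked phase states carry a birthday term as well \cite{ABF24,GB23,CSBH25}.

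There are two separate obstacles at $t\approx\sqrt N$. The first is that a phase state has flat amplitudes, which is detected by counting collisions. The second is that $O(\sqrt N)$ copies distinguish every real ensemble from the complex Haar measure \cite{Sch24,NAB26}. To go further, one must either allow a non-real phase or compare with the real Haar measure. We treat both options.

A natural response to the first obstacle is to alternate phase layers with Hadamard transforms. Such circuits have mostly been studied as random unitaries \cite{NHKW17,JLS18}. Gulati, Khurana and Tomer \cite{GKT26} proved that five layers form a strong pseudorandom unitary, with advantage $O(t^2N^{-1/8})$. Du, Cheng and Ma \cite{DCM26} proved that the $t$-th moment operator of three layers of continuous phases is within $9t^4/N$ of the Haar moment operator in operator norm. These results apply to arbitrary input states, but their bounds become trivial before $t$ reaches $\sqrt N$. According to \cite{BOS26}, the birthday scale is the best known for any efficient pseudorandom unitary. Huang, Ramkumar and Wright \cite{HRW26} reach order $N$ queries, using polynomially many oracle calls and inefficient gates.

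For states, more elaborate generators are known to pass the birthday bound. The scalable PRS of \cite{BS20} and the scramblers of \cite{LQS24} tolerate any prescribed $t$. They compute Gaussian amplitudes or rotation angles, and the number of random bits that they use for each basis state grows with the security level. To our knowledge, no generator with a constant number of queries to random Boolean functions on $n$ bits was known to withstand $\Omega(N)$ copies.

\paragraph{Our Results -- Two Layers Suffice.}
Let $q\in\{2,4\}$, let $H$ be the $n$-qubit Hadamard transform, and let $D_1,D_2,\dots$ be diagonal matrices whose entries are independent uniform $q$-th roots of unity. We study
\begin{equation}\label{eq:state}
\ket{\psi_L}:=D_LH\cdots D_2HD_1H\ket{0^n}.
\end{equation}
For $q=2$, the state $\psi_1$ is the binary phase state, and the states $\psi_L$ are the Forrelation states of \cite{KQST23}. Let $\eps(t,n,L)$ be the trace distance between $t$ copies of $\psi_L$ and $t$ copies of a uniformly random unit vector, taken in $\bbC^N$ if $q=4$ and in $\R^N$ if $q=2$.

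\begin{theorem}[Main Result]\label{thm:main}
There are absolute constants $c,C>0$, and constants $c_L>0$ depending only on $L$, such that for $q\in\{2,4\}$, all $n$, all $L\ge2$ and all $2\le t\le cN$,
\[
c_L\cdot\frac{\min\{t^2,t\sqrt N\}}{N^L}\;\le\;\eps(t,n,L)\;\le\;(CL^8)^L\cdot\frac{\min\{t^2,t\sqrt N\}}{N^L}.
\]
The lower bound holds even if every copy is measured in the computational basis.
\end{theorem}

Thus the second layer divides the error of \cite{BS19} by $N$ in the birthday range. Beyond that range the error is $\Theta(t/N^{3/2})$. The theorem is tight in two further respects (Section~\ref{sec:limits}): one layer does not suffice, and no ensemble generated from $O(N)$ random bits withstands more than $O(N)$ copies.

The constant $c$ given by the proof is very small, and we do not optimize it. We also leave open whether enough layers allow $t/N$ to be an arbitrarily large constant.

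\paragraph{Implications.}
A phase state needs about $2\log_2t$ qubits to be a $t$-design with small error. With a second layer, $\log_2t+O(1)$ qubits give error $O(t^{-1/2})$, and the circuit still consists of classical computation and a few layers of Clifford gates. In this regime the key has $O(t)$ bits. For pseudorandom states, the statistical term in the security reduction stays below $O(2^{-n/2})$ for all $t\le c2^n$.

There is also a classical consequence. For $q=2$, measuring $\psi_2$ samples from the squared Fourier coefficients of a random Boolean function. Theorem~\ref{thm:main} gives the order of the statistical distance between up to $cN$ such samples and the same number of samples from a Dirichlet$(\frac12,\dots,\frac12)$ random distribution.

\paragraph{Proof High-Level Overview.}
Birthday-type arguments discard the event that two copies collide. This is impossible here, since a linear number of copies produce a linear number of collisions. Instead we expand the distribution of $\psi_L$ in spherical harmonics, and let $a_k(L)$ be the size of its degree-$k$ part. The proof has four steps.
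\begin{enumerate}
\item We prove that $a_k(2)\le 2^{O(k)}$ in every dimension. This is the main step. We write the Hermite generating function of a random sign as an average of Gaussians with small \emph{complex} variance. The generating function of all the $a_k(2)^2$ is then bounded by a negative moment of one random determinant, which we control through its resolvent.
\item A counting argument shows that $a_k(2)\to0$ for each fixed $k$, and that each further layer gains a factor $O(k^8/N)$. Since $a_k(2)^2$ is a rational function of $N$ of degree $O(k)$, interpolation improves the first step to $a_k(2)\le2^{O(k)}/\sqrt N$.
\item We show that $t$ copies see the degree-$k$ part only after damping by $O(t/N)^{k/4}$. The contributions of the different degrees are therefore summable when $t\le cN$.
\item The first nonzero degree is $4$. It corresponds to counting collisions, and we determine its contribution up to a constant factor.
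\end{enumerate}

Several ingredients have precedents. Expanding a second moment by degree is the method of the low-degree likelihood ratio \cite{KWB19}. The determinant estimate reflects the asymptotic freeness created by Fourier and Hadamard matrices \cite{TCSV10,AF14}. Interpolation in $1/N$ is the polynomial method of \cite{Zha12,CBB24,CGTV24}. The third step uses the quantum $\chi^2$ inequality of \cite{TKR10}.

\paragraph{Paper Organization.}
Section~\ref{sec:prelim} collects definitions and standard facts. Section~\ref{sec:construction} describes the generators and their limits. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Put $\K=\R$ if $q=2$ and $\K=\bbC$ if $q=4$. We identify $\K^N$ with $\R^d$, where $d=qN/2$. For operators, $\norm\cdot$, $\norm\cdot_\HS$ and $\norm\cdot_1$ are the operator, Hilbert--Schmidt and trace norms. For vectors and tensors, $|\cdot|$ and $|\cdot|_1$ are the $\ell_2$ and $\ell_1$ norms. Implicit constants are absolute unless a subscript indicates otherwise.

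\subsection{Quantum Randomness and Pseudorandomness}

Let $\rho_t(v):=(\ket v\bra v)^{\otimes t}$, and let $\theta$ be a uniformly random unit vector in $\K^N$.

\begin{definition}[Approximate State $t$-Design]
A random unit vector $\psi\in\K^N$ is an $\eps$-approximate $t$-design over $\K$ if $\frac12\norm{\E\rho_t(\psi)-\E\rho_t(\theta)}_1\le\eps$.
\end{definition}

A PRS is an efficiently preparable keyed family for which polynomially many copies are computationally indistinguishable from copies of a Haar random state.

The vector $(|\theta_x|^2)_x$ has the Dirichlet distribution with all parameters equal to $b:=q/4$. If copies of $\theta$ are measured and each outcome $x$ is seen $n_x$ times, the conditional distribution of this vector is Dirichlet with parameters $b+n_x$.

\subsection{Gaussian Space and Harmonic Polynomials}

Let $Z$ be a standard Gaussian vector in $\R^d$. We may write $Z=|Z|\theta$ with $|Z|$ independent of $\theta$. Let $\Har_k$ be the space of real harmonic polynomials on $\R^d$ that are homogeneous of degree $k$. Put $\norm p_Z^2=\E p(Z)^2$ and $\norm p_\theta^2=\E p(\theta)^2$. For $p\in\Har_k$,
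\begin{equation}\label{eq:radial}
\norm p_Z^2=d^kR_k\norm p_\theta^2,\qquad R_k:=\prod_{i=0}^{k-1}\Big(1+\frac{2i}d\Big),\qquad R_k\le5^k\ \text{ if }k\le2d.
\end{equation}
The Hermite polynomials are defined by $e^{x^Tz-z^Tz/2}=\sum_\alpha \mathrm{He}_\alpha(x)z^\alpha/\alpha!$. The Fischer inner product $\ip{\cdot,\cdot}_F$ on power series makes the monomials orthogonal, with $\norm{z^\alpha}_F^2=\alpha!$.

\begin{fact}[see \cite{ABR01,Jan97,Fol89}]\label{fact:harm}\leavevmode
\begin{enumerate}
\item On the sphere, the spaces $\Har_k$ are mutually orthogonal, and every polynomial of degree at most $s$ is a sum of elements of $\Har_0,\dots,\Har_s$.
\item If $p=\sum p_\alpha x^\alpha\in\Har_k$, then $p=\sum p_\alpha\mathrm{He}_\alpha$. Hence $\norm p_Z=\norm p_F$.
\item The Fischer-orthogonal projection onto $\Har_k$ of a homogeneous polynomial $p$ of degree $k$ is
\[
\sum_{0\le i\le k/2}\frac{(-1)^i|x|^{2i}(\nabla^2)^ip}{2^i\,i!\prod_{l=1}^i(d+2k-2-2l)}.
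\]
\item If $A,B$ are complex symmetric matrices of norm less than $1$, then
\[
\big|\ip{e^{z^TAz/2},e^{z^TBz/2}}_F\big|=|\det(I-\bar AB)|^{-1/2}.
\]
\end{enumerate}
\end{fact}

\begin{fact}[Gaussian inequalities, see \cite{Pis86,Jan97}]\label{fact:gauss}
Let $\xi,\xi'$ be independent standard Gaussian vectors, and let $F$ be a real or complex Lipschitz function.
\begin{enumerate}
\item (Poincar\'e) $\E|F(\xi)-\E F|^2\le\E|\nabla F(\xi)|^2$.
\item (Maurey--Pisier) For every convex $\Psi\ge0$, we have $\E\Psi(F(\xi)-\E F)\le\E\Psi\big(\frac\pi2\sum_i\xi_i'\partial_iF(\xi)\big)$.
\item (Hypercontractivity) A real polynomial $p$ of degree $k$ satisfies $\E p(\xi)^4\le9^k(\E p(\xi)^2)^2$.
\end{enumerate}
\end{fact}

\section{Construction}\label{sec:construction}

\begin{definition}[$L$-Layer Phase State Generator for $F$]
Let $F$ be a keyed family of functions $\bits^n\to\mathbb Z_q$. The generator $\mathsf G_L^F$ takes $L$ independently sampled keys, which specify functions $f_1,\dots,f_L$. It outputs the state \eqref{eq:state} with $D_\ell=\diag(e^{2\pi if_\ell(x)/q})_x$.
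\end{definition}

To apply $D_\ell$, compute $f_\ell(x)$ into one or two auxiliary qubits, apply $\diag(1,-1)$ or $\diag(1,-1)\otimes\diag(1,i)$ to them, and uncompute. Thus $\mathsf G_L^F$ costs $O(L)$ reversible evaluations of $F$ and $L$ layers of Hadamard gates. The next two corollaries follow from Theorem~\ref{thm:main} by the reductions of \cite{JLS18,BS19}.

\subsection{Pseudorandom State Generators}

\begin{corollary}
Let $2\le t\le cN$. Suppose that $F$ has circuits of size $s_F$, and that quantum circuits of size $s$ with $2t$ queries distinguish $F$ from a random function with advantage at most $\delta$. Then circuits of size $s-\mathrm{poly}(t,n,s_F)$ distinguish $t$ copies of the output of $\mathsf G_2^F$ from $t$ copies of $\theta$ with advantage at most $2\delta+O(\min\{t^2,t\sqrt N\}/N^2)$.
\end{corollary}
\begin{proof}
Each entry of $\rho_t(\psi_L)$ is a sum of terms that involve at most $2t$ values of each $f_\ell$. Hence $2t$-wise independent functions and random functions give the same density matrix. Replace $f_1$ and then $f_2$ by random functions, simulating the already replaced function by a $2t$-wise independent one. Each replacement costs at most $\delta$. Then apply Theorem~\ref{thm:main}.
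\end{proof}

\subsection{Approximate $t$-Design Generators}

\begin{corollary}
For $2\le t\le cN$ there is an $O(\min\{t^2,t\sqrt N\}/N^2)$-approximate $t$-design over $\K$ with a key of $O(\min\{nt,N\})$ bits and circuits of size $\mathrm{poly}(t,n)$.
\end{corollary}
\begin{proof}
As just observed, $\mathsf G_2^F$ only needs $F$ to be $2t$-wise independent. If $nt\le N$, use one or two output bits of a random polynomial of degree less than $2t$ over $\mathbb F_{2^n}$. Otherwise store the truth tables.
\end{proof}

\begin{remark}\label{rem:complex}
Binary phases also yield complex designs. Measure the first qubit of a real state $\ket0u+\ket1v$ in the basis $(\ket0\pm i\ket1)/\sqrt2$. With probability exactly $1/2$, the remaining state is $u+iv$. This map sends the real Haar measure to the complex one, and $2t$ copies give at least $t$ successes with probability at least $1/2$. So the binary construction on $n+1$ qubits gives a heralded complex $t$-design on $n$ qubits with error at most $2\eps(2t,n+1,L)$.
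\end{remark}

\subsection{Limits on the Number of Layers and Copies}\label{sec:limits}

One layer fails at the birthday bound for both values of $q$. Indeed, $t$ measurement outcomes are distinct with probability $\prod_{i<t}(1-i/N)$ for $\psi_1$, and with probability $\prod_{i<t}\frac{1-i/N}{1+i/(bN)}$ for $\theta$. At $t=\lceil\sqrt N\rceil$ these differ by a constant.

The limit on the number of copies is a standard dimension count, as in \cite{AGQY22}.

\begin{claim}
Let $t\ge N\ge4$. An ensemble supported on at most $2^r$ states has $t$-design error at least $1-2^r(N/t)^{N/8}$. In particular, $\eps(t,n,L)\ge1-2^{-N}$ when $t\ge2^{16L+8}N$.
\end{claim}
\begin{proof}
We have
\[
\norm{\E\rho_t(\theta)}^2\le\norm{\E\rho_t(\theta)}_\HS^2=\prod_{i=0}^{t-1}\frac{b+i}{bN+i}\le\binom{t+N/2-1}{N/2-1}^{-1}\le(N/t)^{N/4}.
\]
The projector onto the span of the $t$-th tensor powers of the ensemble has rank at most $2^r$. It always accepts the ensemble, and it accepts $\E\rho_t(\theta)$ with probability at most $2^r(N/t)^{N/8}$. For $\psi_L$ we may take $r=2LN$.
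\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{notation}[Harmonic components]
Let $Y_L:=\sqrt d\,\psi_L\in\R^d$, and put
\[
a_k(L):=\max\{\E p(Y_L):p\in\Har_k,\ \norm p_Z=1\}.
\]
Let $h_k\in\Har_k$ be the polynomial such that $\E p(\psi_L)=\E[h_k(\theta)p(\theta)]$ for all $p\in\Har_k$. Put $\Delta_k:=\E[h_k(\theta)\rho_t(\theta)]$.
\end{notation}

By \eqref{eq:radial}, $\norm{h_k}_\theta=\sqrt{R_k}\,a_k(L)$. The distribution of $Y_L$ is symmetric under negation, so $a_k(L)=0$ for odd $k$. The vector $Y_1$ has identity covariance, and $Y_L$ is an independent rotation of it, so $a_2(L)=0$. The entries of $\rho_t$ are polynomials of degree $2t$. Fact~\ref{fact:harm}(1) therefore gives
\begin{equation}\label{eq:expand}
\E\rho_t(\psi_L)-\E\rho_t(\theta)=\Delta_4+\Delta_6+\dots+\Delta_{2t}.
\end{equation}

We will use two symmetries of the distribution of $\psi_L$. It is clearly invariant under diagonal matrices of $q$-th roots of unity. It is also invariant under affine permutations of the index set $\mathbb F_2^n$. This follows by induction on $L$, because $H$ conjugates linear permutations to linear permutations, and translations to diagonal sign matrices.

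The theorem follows from five lemmas. The first three bound $a_k(L)$.

\begin{lemma}\label{lem:uniform}
For all $n$ and $k$, $a_k(2)^2\le3\cdot480^k$.
\end{lemma}

\begin{lemma}\label{lem:layers}
There is an absolute constant $C_1\ge1$ such that for every even $k\ge4$,
\[
a_k(2)=O_k(N^{-1/2}),\qquad\text{and}\qquad a_k(L+1)\le\frac{C_1k^8}N\,a_k(L)\quad\text{for all }L\ge1.
\]
\end{lemma}

\begin{lemma}\label{lem:interp}
There is an absolute constant $C_2$ such that $a_k(2)\le C_2^k/\sqrt N$ for all $n$ and all even $k\ge4$.
\end{lemma}

The other two relate harmonics to trace distance. Below, $\diag\Delta_4$ is the diagonal part of $\Delta_4$ in the computational basis.

\begin{lemma}\label{lem:transfer}
If $t\le N$, $2\le k\le2t$ and $h\in\Har_k$, then $\norm{\E[h(\theta)\rho_t(\theta)]}_1\le24\,(800t/N)^{k/4}\norm h_\theta$.
\end{lemma}

\begin{lemma}\label{lem:four}
If $2\le t\le N$, then both $\norm{\Delta_4}_1$ and $\norm{\diag\Delta_4}_1$ are $\Theta\big(\min\{t^2,t\sqrt N\}/(bN)^L\big)$.
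\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:layers}--\ref{lem:transfer} and \eqref{eq:radial}, there is an absolute constant $C_3\ge1$ such that
\[
\norm{\Delta_k}_1\le(C_3t/N)^{k/4}(C_1k^8)^{L-2}N^{3/2-L}\qquad(4\le k\le2t\le2N).
\]
Set $c=e^{-8}/C_3$. Using $k^{8L}e^{-k}\le(8L)^{8L}$, we obtain for $t\le cN$ that
\begin{equation}\label{eq:tail}
\sum_{k=6}^{2t}\norm{\Delta_k}_1\le\frac{(C_3t)^{3/2}C_1^L}{N^L}\sum_{k\ge6}e^{-2(k-6)}k^{8L}\le(C_4L^8)^L\,\frac{t^{3/2}}{N^L}
\end{equation}
for an absolute constant $C_4$. Moreover,
\begin{equation}\label{eq:ratio}
\frac{t^{3/2}}{\min\{t^2,t\sqrt N\}}=\max\big\{t^{-1/2},(t/N)^{1/2}\big\}\le1.
\end{equation}
The upper bound now follows from \eqref{eq:expand} and Lemma~\ref{lem:four}.

For the lower bound, let $\eps'(t)\le\eps(t,n,L)$ be the statistical distance after measuring in the computational basis. It is nondecreasing in $t$. By \eqref{eq:tail}, \eqref{eq:ratio} and Lemma~\ref{lem:four}, there is an integer $T=T(L)\ge1/c$ such that the sum in \eqref{eq:tail} is at most $\frac12\norm{\diag\Delta_4}_1$ whenever $T\le t\le N/T$. This proves the lower bound in that range.

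For any $t\ge T$, provided that $N\ge T^2$, the number $t'=\min\{t,\lfloor N/T\rfloor\}$ lies in that range and is at least $t/(2T)$. So we can use $\eps'(t)\ge\eps'(t')$. In the remaining cases $t\le T^2$. For two copies, \eqref{eq:expand} has the single term $\Delta_4$, and thus $\eps'(t)\ge\eps'(2)=\Omega(N^{-L})$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:uniform}}

\subsubsection{A Determinant Estimate}

The logarithm of the determinant below is a sum over all eigenvalues, so the obvious bound on it is linear in the dimension. The claim replaces the dimension by the sum of the fourth powers of the entries. For a flat matrix, that sum is constant.

\begin{claim}\label{clm:det}
Let $W$ be a real symmetric orthogonal matrix with zero diagonal, and put $w=\sum_{i,j}W_{ij}^4$. Let $S=\diag(s_i)$ with $s_i=\sigma(\xi_i)$, where the $\xi_i$ are independent standard Gaussians. Assume that $\sigma:\R\to\bbC$ is continuously differentiable, that $|\sigma|,|\sigma'|\le\delta:=1/20$, and that $\E s_i=0$. Then
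\[
\E|\det(I-SW)|^{-1/2}\le2e^{w/1000}.
\]
\end{claim}

\begin{proof}
Let $G=(W-S)^{-1}$. This matrix is symmetric, $\norm G\le2$, and $\partial G_{ij}/\partial s_l=G_{il}G_{lj}$. Define
\[
u=\E\sum_i|G_{ii}|^2,\qquad v=\E\sum_{i,j}|G_{ij}|^4.
\]

\emph{Step 1: the mean of $G$.}
Let $G^{(i)}$ be $G$ with $s_i$ set to zero, and let $g_i=G^{(i)}_{ii}$. The resolvent identity gives $G_{ij}=G^{(i)}_{ij}+s_ig_iG_{ij}$. We have $|g_i|\le2$, and taking $j=i$ shows that $|g_i|\le2|G_{ii}|$. Since $s_i$ has mean zero and is independent of $G^{(i)}$,
\begin{equation}\label{eq:cavity}
\E[s_iG_{ij}]=\E[s_i^2g_iG_{ij}].
\end{equation}
From $W^2=I$ we get $G=W+WSG$. Hence $B:=\E G-W$ equals $\E[W\diag(s_i^2g_i)G]$, and so
\[
\norm B\le4\delta^2\le1,\qquad\norm B_\HS^2\le16\delta^4u.
\]

\emph{Step 2: the fluctuations of $G$.}
Let $V_{ij}=|G_{ij}|^2$. The matrix $V$ is symmetric and nonnegative, with row sums at most $4$, so $\norm V\le4$. As a function of $\xi$, the entry $G_{ij}$ satisfies $|\nabla G_{ij}|^2\le\delta^2(V^2)_{ij}$. Since $W_{ii}=0$, the Poincar\'e inequality gives
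\[
u\le\norm B_\HS^2+\delta^2\,\E\Tr V^2\le16\delta^4u+\delta^2v.
\]
It follows that $u\le2\delta^2v$ and $\norm B_\HS^2\le\delta^4v$. The Maurey--Pisier inequality with $\Psi=|\cdot|^4$ gives
\[
\sum_{i,j}\E|G_{ij}-\E G_{ij}|^4\le3(\pi/2)^4\delta^4\,\E\norm{V^2}_\HS^2\le304\,\delta^4v.
\]
Now write $G=W+B+(G-\E G)$, and use $|B_{ij}|^4\le|B_{ij}|^2$. This gives $v\le27(w+305\,\delta^4v)$. We conclude that
\begin{equation}\label{eq:uv}
v\le30w,\qquad u\le60\delta^2w.
\end{equation}

\emph{Step 3: the mean of the logarithm.}
Let $F(S)=-\frac12\log|\det(I-SW)|=-\frac12\log|\det(W-S)|$. Then $F(0)=0$ and
\[
\frac{\mathrm d}{\mathrm d\tau}F(\tau S)=\frac12\re\sum_is_i\big[(W-\tau S)^{-1}\big]_{ii}.
\]
For $0<\tau\le1$, the matrix $\tau S$ also satisfies the hypotheses. By \eqref{eq:cavity} and \eqref{eq:uv} applied to $\tau S$, the expectation of this derivative is at most $\tau\delta^2\cdot60\delta^2w$. Hence $\E F\le60\delta^4w$.

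\emph{Step 4: the exponential moment.}
Let $J=(\sum_i|G_{ii}|^2)^{1/2}$, so that $|\nabla F|\le\delta J/2$ and $(\E J)^2\le u$. By the Maurey--Pisier inequality with $\Psi=\exp$,
\[
\E e^{F-\E F}\le\E e^{\pi^2|\nabla F|^2/8}\le\E e^{\delta^2J^2/2}\le e^{\delta^2u}\,\E e^{\delta^2(J-\E J)^2}.
\]
The resolvent identity gives $\norm{G(S)-G(S')}_\HS\le4\norm{S-S'}_\HS$, so $J$ is $4\delta$-Lipschitz in $\xi$. One more application, with $\Psi(y)=e^{\delta^2y^2}$, bounds the last expectation by $(1-8\pi^2\delta^4)^{-1/2}\le2$. Altogether, $\E e^F\le2e^{120\delta^4w}\le2e^{w/1000}$.
\end{proof}

\subsubsection{Random Signs as Averages of Gaussians}

The Hermite generating function of a uniform sign is
\[
\phi(z)=e^{-z^2/2}\cosh z=\sum_{j\ge0}\zeta_j\frac{(z^2/2)^j}{j!},\qquad\zeta_j=\sum_{i=0}^j\binom ji\frac{(-1)^{j-i}}{(2i-1)!!}.
\]
Here $\zeta_0=1$, $\zeta_1=0$ and $|\zeta_j|\le2^j$. Therefore
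\[
\frac1{2\pi}\Big(1+2\sum_{j\ge2}\zeta_j6^{-j}\cos j\varphi\Big)
\]
is a probability density on $[-\pi,\pi]$, bounded below by $1/(3\pi)$. Draw $\varphi$ from it, and let $s=e^{i\varphi}/80$. With $\eta:=1/480$, we have $\E s^j=\zeta_j\eta^j$ for all $j\ge0$. Thus
\begin{equation}\label{eq:mixture}
\phi(\sqrt\eta\,z)=\E e^{sz^2/2}.
\end{equation}
The quantile transform expresses $\varphi$ as a smooth increasing function of a standard Gaussian, with derivative at most $3\pi/\sqrt{2\pi}<4$. So $s$ satisfies the hypotheses of Claim~\ref{clm:det}. The density is even, so $\bar s$ has the same distribution as $s$.

\subsubsection{Conclusion}

A fixed rotation of $Y_2$ does not change $a_k(2)$. If $q=4$, we multiply $Y_2$ by $e^{i\pi/4}$. In both cases we then have $Y_2=UX$. Here $X$ is uniform in $\{\pm1\}^d$, and $U$ is the matrix $D_2H$, viewed as a real orthogonal $d\times d$ matrix. Define
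\[
\Phi(z):=\E\prod_{i=1}^d\phi\big(\sqrt\eta\,(U^Tz)_i\big)=\sum_\alpha\eta^{|\alpha|/2}\,\E\mathrm{He}_\alpha(Y_2)\,\frac{z^\alpha}{\alpha!}.
\]
By Fact~\ref{fact:harm}(2) and Cauchy--Schwarz, $a_k(2)^2\le\sum_{|\alpha|=k}(\E\mathrm{He}_\alpha(Y_2))^2/\alpha!$. Hence $\sum_k\eta^ka_k(2)^2\le\norm\Phi_F^2$.

By \eqref{eq:mixture}, $\Phi(z)=\E\exp(z^TUS_1U^Tz/2)$, where $S_1$ is diagonal with independent copies of $s$ as its entries. Let $(U',S_2)$ be an independent copy of $(U,S_1)$, and put $M=U^TU'$. Fact~\ref{fact:harm}(4) gives
\[
\norm\Phi_F^2\le\E|\det(I-\bar S_1MS_2M^T)|^{-1/2}=\E|\det(I-SW)|^{-1/2},
\]
where
\[
S=\begin{pmatrix}\bar S_1&0\\0&S_2\end{pmatrix},\qquad W=\begin{pmatrix}0&M\\M^T&0\end{pmatrix}.
\]
Applying Claim~\ref{clm:det} conditionally on $M$, we get $\norm\Phi_F^2\le2\,\E e^{w/1000}$.

As an $N\times N$ matrix over $\K$, $M$ equals $H^*DH$ for a uniformly random phase layer $D$. Let $g_{xy}=\sqrt N\,(H^*DH)_{xy}$. Then $w\le4N^{-2}\sum_{x,y}|g_{xy}|^4$, and the weights $|g_{xy}|^2/N^2$ sum to $1$. By Jensen's inequality,
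\[
e^{w/1000}\le\frac1{N^2}\sum_{x,y}|g_{xy}|^2e^{|g_{xy}|^2/250}.
\]
Each $g_{xy}$ is a sum of $N$ independent symmetric terms of modulus $N^{-1/2}$. In the expansion of $\E|g_{xy}|^{2j}$, only tuples in which every index occurs an even number of times contribute. So $\E|g_{xy}|^{2j}\le(2j-1)!!$, which is the corresponding moment of a standard Gaussian. It follows that $\E e^{w/1000}\le(1-1/125)^{-3/2}\le3/2$. Therefore $\sum_k480^{-k}a_k(2)^2\le3$. \qed

\begin{remark}
This proof uses only that $H$ is a unitary over $\K$ with entries of modulus $N^{-1/2}$. Together with Lemma~\ref{lem:transfer}, it shows that $D_2H'D_1\ket+^{\otimes n}$ is an $O(t/N)$-approximate $t$-design for every such matrix $H'$. For $q=4$ this includes the Fourier transform modulo $N$.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:layers}}

\subsubsection{The Structure of the Moment Tensors}

Let $k=2m$. Fix $j\in\{0,\dots,k\}$ if $q=4$, and fix $j=k$ if $q=2$. Give the first $j$ of $k$ positions the sign $+1$, and the others the sign $-1$. A set of positions is \emph{neutral} if its signs sum to $0$ modulo $q$. Neutral sets have even size. A partition is neutral if all of its blocks are.

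We view tensors in $(\K^N)^{\otimes k}$ as functions of tuples $(x_1,\dots,x_k)\in(\mathbb F_2^n)^k$. The \emph{pattern} of a tuple is the partition of the positions according to equal values. For a partition $\pi$, let $\mathbf 1_\pi$ be the indicator of the tuples that are constant on each block of $\pi$. A tensor is \emph{traceless} if, for every neutral pair $\{i,i'\}$, it is orthogonal to all products of $\mathbf 1[x_i=x_{i'}]$ with a function of the other positions.

Let $\Pi$ be the orthogonal projector onto traceless tensors. It commutes with $\hat U:=U^{\otimes j}\otimes\bar U^{\otimes(k-j)}$ for every unitary $U$ over $\K$. The operator $P:=\E\hat D_1$ is the projector onto tensors supported on tuples with a neutral pattern. With $y=\sqrt N\psi_L$, define
\[
\tau_L=\E\big[y^{\otimes j}\otimes\bar y^{\otimes(k-j)}\big],\qquad w_L=\Pi\tau_L.
\]
Then $\tau_{L+1}=P\hat H\tau_L$ and $w_{L+1}=P\hat Hw_L$.

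The harmonic polynomials of type $j$ are the polynomials $\ip{T,y^{\otimes j}\otimes\bar y^{\otimes(k-j)}}$ in which $T$ is traceless and symmetric within each sign class. By Wick's formula, at a standard Gaussian $y\in\K^N$ such a polynomial has mean square $j!(k-j)!\,|T|^2$, and different types are orthogonal. Hence
\[
a_k(L)^2=\sum_j\frac{|w_L|^2}{j!\,(k-j)!},
\]
where $w_L$ depends on $j$. It therefore suffices to prove both bounds of the lemma for $|w_L|$, with $j$ fixed.

Let $\mathcal V$ be the space of traceless tensors that are fixed by $P$ and by the simultaneous action of $\mathrm{GL}(n,2)$ on all positions. By the symmetries of $\psi_L$, we have $w_L\in\mathcal V$.

\subsubsection{Fixed Degree}

\begin{claim}\label{clm:l1}
Every $v\in\mathcal V$ satisfies $|v|_1\le O_k(N^{(m-1)/2})\,|v|$.
\end{claim}
\begin{proof}
Every tuple in the support of $v$ is constant on the pairs of some perfect matching. Call it generic if its values span a space of dimension $m$. There are at most $(k-1)!!\,2^mN^{m-1}$ non-generic tuples. By Cauchy--Schwarz, the $\ell_1$ mass of $v$ on them obeys the claimed bound.

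The generic tuples with a given matching $\mm$, if there are any, form one orbit of $\mathrm{GL}(n,2)$. So $v$ is constant on them. If $\mm$ is not neutral, this constant is zero. If $\mm$ is neutral, then $\ip{\mathbf 1_\mm,v}=0$, so the $\ell_1$ mass on the orbit is at most the $\ell_1$ mass on the non-generic tuples. Summing over $\mm$ proves the claim.
\end{proof}

All entries of $\hat H$ have modulus $N^{-m}$. Thus $|w_{L+1}|^2=\ip{w_{L+1},\hat Hw_L}\le N^{-m}|w_{L+1}|_1|w_L|_1$, and Claim~\ref{clm:l1} gives
\begin{equation}\label{eq:fixedgap}
|w_{L+1}|\le O_k(1/N)\,|w_L|.
\end{equation}

By the moment--cumulant formula, $\tau_1$ is a linear combination of the tensors $\mathbf 1_\pi$ with $\pi$ neutral, and the coefficients do not depend on $n$. Substitute this into $|w_2|^2=\ip{\hat Hw_2,\tau_1}$. If $\pi$ has a block of size two, its term vanishes because $\hat Hw_2$ is traceless. Otherwise every block has size at least four, so $|\mathbf 1_\pi|_1\le N^{m/2}$. Therefore
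\[
|w_2|^2\le O_k\big(N^{-m}\cdot N^{(m-1)/2}\cdot N^{m/2}\big)\,|w_2|.
\]
This proves that $a_k(2)=O_k(N^{-1/2})$.

\subsubsection{Dependence on the Degree}

\begin{claim}\label{clm:gap}
If $v,v'$ are traceless and fixed by $P$, then $|\ip{v',\hat Hv}|\le k^kN^{-k/8}|v||v'|$.
\end{claim}
\begin{proof}
Every neutral set splits into neutral pairs and neutral quadruples. So we can write $v=\sum_\pi v_\pi$ with disjoint supports, where $\pi$ runs over at most $k^k$ partitions into such blocks, and $v_\pi$ is supported on tuples constant on the blocks of $\pi$. Then $\sum_\pi|v_\pi|\le k^{k/2}|v|$. Decompose $v'$ in the same way.

Fix $\pi$ and a perfect matching $\mm$ that refines it. Let $J_\mm:(\K^N)^{\otimes m}\to(\K^N)^{\otimes k}$ be the isometry that copies each coordinate to the two positions of a pair. Write $v_\pi=J_\mm u_0$. Let $E_i$ be the projector onto the uniform vector in coordinate $i$. Put $u=\prod_i(I-E_i)u_0$, where the product is over the pairs that are themselves blocks of $\pi$. The tensor $J_\mm(u_0-u)$ is orthogonal to the traceless tensor $\hat Hv'$. So we may replace $v_\pi$ by $J_\mm u$ in $\ip{v',\hat Hv}$, and $|u|\le|v_\pi|$.

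For every set $A$ of coordinates,
\begin{equation}\label{eq:EA}
\Big|\prod_{i\in A}E_i\,u\Big|\le N^{-|A|/4}|u|.
\end{equation}
Indeed, the left side is zero if $A$ contains a pair block of $\pi$. Otherwise $A$ meets at least $|A|/2$ quadruples. The two coordinates of a quadruple agree on the support of $u$, and $E_i\otimes I$ has norm $N^{-1/2}$ on the span of the vectors $\ket{x,x}$. So each quadruple met by $A$ contributes a factor of at most $N^{-1/2}$.

For any perfect matching $\mm'$, the operator $J_{\mm'}^*\hat HJ_\mm$ is a tensor product over the cycles of $\mm\cup\mm'$. A cycle with $\ell$ pairs from each matching contributes the matrix with entries
\[
N^{-\ell}(-1)^{\sum_{i=1}^{\ell}y_i\cdot(x_i+x_{i+1})},\qquad x_{\ell+1}=x_1.
\]
For $\ell=1$ this is the projector onto the uniform vector. For $\ell\ge2$, the bilinear form has rank $n(\ell-1)$ over $\mathbb F_2$, so the matrix has norm $N^{-(\ell-1)/2}\le N^{-\ell/4}$. Apply \eqref{eq:EA} to the set $A$ of common pairs of $\mm$ and $\mm'$. This gives $|J_{\mm'}^*\hat HJ_\mm u|\le N^{-m/4}|v_\pi|$. Each piece of $v'$ lies in the range of some $J_{\mm'}$, so summing over the pieces of $v$ and $v'$ proves the claim.
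\end{proof}

Since $P\hat H$ is a contraction, Claim~\ref{clm:gap} gives $|w_{L+1}|\le\min\{1,(k^8/N)^{k/8}\}\,|w_L|$. For $k\ge8$ this factor is at most $k^8/N$. For $k=4$ and $k=6$ we use \eqref{eq:fixedgap}. This proves Lemma~\ref{lem:layers}. \qed

\subsection{Proof of Lemma~\ref{lem:interp}}

Let $Y,Y'$ be independent copies of $Y_2$, and let $\omega=e^{2\pi i/q}$. Then
\[
\ip{Y,Y'}=\frac q{2N}\re\sum_{x,y,z\in\mathbb F_2^n}(-1)^{(x+z)\cdot y}\,\omega^{f(x)+g(y)+h(z)},
\]
where $f,g,h$ are independent random functions into $\mathbb Z_q$. Expand the $j$-th power as a sum over three $j$-tuples $\mathbf x,\mathbf y,\mathbf z$. The expectation of the phase factor depends only on the patterns of the three tuples. By M\"obius inversion, it is a linear combination of products $\mathbf 1_{\pi_1}(\mathbf x)\mathbf 1_{\pi_2}(\mathbf y)\mathbf 1_{\pi_3}(\mathbf z)$, with coefficients independent of $n$.

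For each product, summing over the free variables of $\mathbf y$ imposes a homogeneous linear system on those of $\mathbf x$ and $\mathbf z$. The system is the same in each of the $n$ bit positions. So the sum equals $N^r$ for an integer $r\ge0$ independent of $n$. Hence $\E\ip{Y,Y'}^j$ is given, for all $n\ge1$, by one Laurent polynomial in $N$ with exponents at least $-j$.

Now $a_k(2)$ is the Fischer norm of the harmonic projection of $x\mapsto\E\ip{x,Y}^k/k!$. Since $|Y|^2=|Y'|^2=d$, Fact~\ref{fact:harm}(3) gives
\[
a_k(2)^2=\sum_{i=0}^{k/2}\frac{(-1)^id^{2i}\,\E\ip{Y,Y'}^{k-2i}}{2^i\,i!\,(k-2i)!\prod_{l=1}^i(d+2k-2-2l)}.
\]
It follows that
\[
Q(N):=a_k(2)^2\prod_{l=1}^{k/2}\Big(1+\frac{2k-2-2l}d\Big)
\]
is a Laurent polynomial in $N$ with exponents at least $-2k$. By Lemma~\ref{lem:layers}, it tends to zero as $n\to\infty$. So $Q(N)=p(1/N)/N$ for a polynomial $p$ of degree at most $2k$.

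For $N\ge k$, the product in $Q$ lies between $1$ and $2^k$. Lemma~\ref{lem:uniform} then gives $Q(N)\le3\cdot960^k$. Consider the nodes $u_i=2^{-k-i}$ for $0\le i\le2k$. They are all at least $8^{-k}$, so $|p(u_i)|\le3\cdot7680^k$. For $0<u\le8^{-k}$, the Lagrange coefficients satisfy
\[
\prod_{l\ne i}\frac{|u-u_l|}{|u_i-u_l|}\le\prod_{l\ne i}\frac{u_l}{|u_i-u_l|}\le2^{2k}.
\]
Thus, for $N\ge8^k$,
\[
a_k(2)^2\le Q(N)\le3(2k+1)\,4^k\,7680^k/N.
\]
For $N<8^k$, Lemma~\ref{lem:uniform} gives $a_k(2)^2\le3\cdot3840^k/N$ directly. \qed

\subsection{Proof of Lemma~\ref{lem:transfer}}

We first prove a bound for coherent states, and then extract $t$ copies from them. Put $\lambda=8t/N$. For $x\in\R^d$, define
\[
\ket{\chi_x}=e^{-\lambda|x|^2/2}\bigoplus_{j\ge0}\frac{\lambda^{j/2}}{\sqrt{j!}}\,x^{\otimes j},\qquad\text{so that}\qquad\ip{\chi_x|\chi_{x'}}=e^{-\lambda|x-x'|^2/2}.
\]

\paragraph{Coherent States.}
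Let $r\in(0,1)$ satisfy $r^2=4\lambda/(1+4\lambda)$. Let $\gamma$ be the distribution of $Z$. The Mehler kernel
\[
K(x,y)=(1-r^2)^{-d/2}\exp\Big(\frac{2r\ip{x,y}-r^2|x|^2-r^2|y|^2}{2(1-r^2)}\Big)
\]
is the density of $\mathcal N(rx,(1-r^2)I)$ with respect to $\gamma$. It acts on Hermite polynomials of degree $k$, and hence on $\Har_k$, as multiplication by $r^k$.

A Gaussian integral shows that the functions $\sqrt{K(x,\cdot)}\in L^2(\gamma)$ have inner products
\[
\exp\Big(-\frac{r^2|x-x'|^2}{8(1-r^2)}\Big)=e^{-\lambda|x-x'|^2/2}.
\]
So they are isometric to the vectors $\chi_x$. Let $A$ be the operator on $L^2(\gamma)$ with kernel $\sqrt{K(x,y)}$. It is positive semidefinite, because $e^{s\ip{x,y}}$ is a positive semidefinite kernel for $s>0$. Also $\Tr A^2=1$.

Let $f$ be a bounded real function, and let $M_f$ be multiplication by $f$. Under the isometry, $\E[f(Z)\ket{\chi_Z}\bra{\chi_Z}]$ becomes $AM_fA$. H\"older's inequality for Schatten norms, with exponents $4,2,4$, gives
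\[
\norm{AM_fA}_1^2\le\Tr(A^2)\,\norm{A^{1/2}M_fA^{1/2}}_\HS^2=\iint f(x)f(y)K(x,y)\,\mathrm d\gamma(x)\,\mathrm d\gamma(y).
\]
Both the averaged operator and the right side are continuous in $f\in L^2(\gamma)$. So the bound extends to $f=h$, and
\begin{equation}\label{eq:coherent}
\big\|\E[h(Z)\ket{\chi_Z}\bra{\chi_Z}]\big\|_1\le r^{k/2}\norm h_Z\le(32t/N)^{k/4}(5d)^{k/2}\norm h_\theta.
\end{equation}

\paragraph{Extracting $t$ Copies.}
Measure the index $j$ in $\chi_x$. This leaves a Poisson number of copies of the real state $x/|x|$, with mean $\lambda|x|^2$. If $q=4$, apply the measurement of Remark~\ref{rem:complex} to each copy and keep the successes. In both cases we hold a Poisson number of copies of $x/|x|\in\K^N$, with mean $8t|x|^2/d$. Output $t$ of them if possible, and abort otherwise.

This completely positive, trace-nonincreasing map sends $\ket{\chi_x}\bra{\chi_x}$ to $g(|x|)\rho_t(x/|x|)$, where the success probability $g$ is nondecreasing. So it sends the operator in \eqref{eq:coherent} to
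\[
\E\big[|Z|^kg(|Z|)\big]\cdot\E[h(\theta)\rho_t(\theta)],
\]
and it does not increase the trace norm.

By the Paley--Zygmund inequality, $|Z|^2\ge d/2$ with probability at least $1/12$. On this event the Poisson mean is at least $4t$, so $g\ge1/2$ by Chebyshev's inequality. Nondecreasing functions of $|Z|$ are positively correlated, and therefore
\[
\E\big[|Z|^kg(|Z|)\big]\ge\E|Z|^k/24\ge d^{k/2}/24.
\]
Dividing \eqref{eq:coherent} by this quantity proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:four}}

\subsubsection{The Structure of $\Delta_4$}

Let $\col(v)=\sum_x|v_x|^4$. The Dirichlet moments give
\[
\mu:=\E\col(\theta)=\frac{b+1}{bN+1}\le\frac34,\qquad
\Var\col(\theta)=\frac{2b(b+1)(N-1)}{(bN+1)^2(bN+2)(bN+3)}=\Theta(N^{-3}).
\]
The Laplacian of $\col$ is a multiple of $|v|^2$, so subtracting a suitable multiple of $|v|^4$ makes $\col$ harmonic. Elements of $\Har_4$ have mean zero on the sphere. Hence $p_0(v):=\col(v)-\mu|v|^4$ lies in $\Har_4$.

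If $q=4$, average $h_4$ over global phases. This changes neither $\Delta_4$ nor $\E[h_4(\theta)p_0(\theta)]$. In both cases, invariance under phase layers now leaves only the monomials $|v_x|^2|v_y|^2$. The affine group is $2$-transitive, so $h_4$ is a combination of $\col(v)$ and $|v|^4$. Thus $h_4=\alpha p_0$, where
\[
\alpha=\frac{\E\col(\psi_L)-\mu}{\Var\col(\theta)}.
\]
Let $e_L=\E\col(\psi_L)$. We have $e_1=1/N$. Expanding $|(H\psi_L)_y|^4$ and averaging over $D_L$ gives $e_{L+1}=(b+1-e_L)/(bN)$. The solution is $e_L-\mu=(1-\mu)(-bN)^{-L}$. Therefore
\[
\Delta_4=\alpha\Gamma,\qquad|\alpha|=\Theta\big(N^3(bN)^{-L}\big),\qquad\Gamma:=\E[p_0(\theta)\rho_t(\theta)].
\]
Since $\norm{\diag\Gamma}_1\le\norm\Gamma_1$, it remains to bound the second norm above, and the first below, by constant multiples of $\min\{t^2,t\sqrt N\}/N^3$.

Measure $t$ copies of $\theta$, and let $\Lambda$ be the number of pairs of equal outcomes. Given the outcomes, the conditional mean of $\col(\theta)$ is
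\[
\frac{\sum_x(b+n_x)(b+n_x+1)}{(bN+t)(bN+t+1)}.
\]
The numerator is a constant plus $2\Lambda$. Hence
\begin{equation}\label{eq:diag}
\norm{\diag\Gamma}_1=\frac{2\,\E|\Lambda-\E\Lambda|}{(bN+t)(bN+t+1)}=\Theta(N^{-2})\,\E|\Lambda-\E\Lambda|.
\end{equation}

\subsubsection{The Upper Bound}

Lemma~\ref{lem:transfer} gives $\norm\Gamma_1=O((t/N)N^{-3/2})=O(t\sqrt N/N^3)$. We now show that $\norm\Gamma_1=O(t^2/N^3)$.

If $q=4$, then $\Gamma$ is supported on the symmetric subspace and commutes with $D^{\otimes t}$ for every diagonal unitary $D$. So it is diagonal in the occupation-number basis, and $\norm\Gamma_1=\norm{\diag\Gamma}_1$. The bound follows from \eqref{eq:diag} and $\E\Lambda=\binom t2\mu$.

If $q=2$, choose a Hermitian $T$ with $\norm T\le1$ and $\Tr(T\Gamma)=\norm\Gamma_1$. Since $\Tr\Gamma=0$, we may subtract a multiple of the identity from $T$ so that $p(x):=\ip{x^{\otimes t},Tx^{\otimes t}}$ has $\E p(\theta)=0$. Afterwards $\norm T\le2$. Gaussian integration by parts gives
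\[
\E\big[(\col(Z)-6|Z|^2+3N)\,p(Z)\big]=\sum_i\E\,\partial_i^4p(Z).
\]
The two radial terms on the left vanish. By homogeneity,
\[
\norm\Gamma_1=\E[\col(\theta)p(\theta)]=\frac{\E|Z|^{2t-4}}{\E|Z|^{2t+4}}\sum_i\E\,\partial_i^4p(\theta)\le N^{-4}\sum_i\E|\partial_i^4p(\theta)|.
\]
For $j\le4$, at the point $x=\theta$ we have
\[
|\partial_i^j(x^{\otimes t})|^2=\partial_u^j\partial_v^j\big(1+\theta_i(u+v)+uv\big)^t\Big|_{u=v=0}=O\big(t^j(1+t\theta_i^2)^j\big).
\]
The Leibniz rule gives $|\partial_i^4p(\theta)|=O(t^2(1+t\theta_i^2)^2)$. Since $t\le N$, this has expectation $O(t^2)$. Thus $\norm\Gamma_1=O(t^2/N^3)$.

\subsubsection{The Lower Bound}

Let $\nu=t^2/N$. By \eqref{eq:diag}, it suffices to show that $\E|\Lambda-\E\Lambda|=\Omega(\min\{\nu,\sqrt\nu\})$.

Write $\Lambda=\sum_eI_e$, where $e$ runs over the pairs of copies and $I_e$ indicates a collision. Put $s_j=\sum_x|\theta_x|^{2j}$. Given $\theta$, each $I_e$ has mean $s_2$, disjoint pairs are independent, and overlapping pairs have covariance $s_3-s_2^2\ge0$. Since $s_2\ge1/N$,
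\[
\Var\Lambda\ge\binom t2\E[s_2(1-s_2)]\ge\binom t2\frac{1-\mu}N=\Omega(\nu).
\]

To bound the fourth moment, write
\[
\Lambda-\E\Lambda=\sum_e(I_e-s_2)+\binom t2p_0(\theta).
\]
Apply hypercontractivity to $p_0(Z)=|Z|^4p_0(\theta)$. It shows that the second term has fourth moment $O(t^8/N^6)=O(\nu^2)$.

Expand the fourth power of the first term over quadruples $(e_1,\dots,e_4)$. A quadruple contributes zero if one of its edges is disjoint from the other three. Every other quadruple forms a multigraph with $r\le2$ components and $v\ge2r$ vertices. Its contribution is at most $\E\prod_i(I_{e_i}+s_2)$ in absolute value.

Expand this product and condition on $\theta$. Each omitted edge gives a factor $s_2$, and each component with $j$ vertices formed by the retained edges gives a factor $s_j$. There are at most four factors. By Minkowski's inequality, $(\E s_j^4)^{1/4}=O(N^{1-j})$ for $j\le5$. Deleting an edge lowers the size of a spanning forest by at most one, so H\"older's inequality bounds the contribution by $O(N^{r-v})$. There are $O(t^v)$ quadruples of each shape, and $t^vN^{r-v}=\nu^r(t/N)^{v-2r}\le\nu^r$.

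Hence $\E(\Lambda-\E\Lambda)^4=O(\nu+\nu^2)$. By H\"older's inequality,
\[
\E|\Lambda-\E\Lambda|\ge\frac{(\Var\Lambda)^{3/2}}{\big(\E(\Lambda-\E\Lambda)^4\big)^{1/2}}=\Omega\big(\min\{\nu,\sqrt\nu\}\big).
\]
This proves Lemma~\ref{lem:four} and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
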